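\documentclass{elsart}
\usepackage{amsmath,amssymb}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Why crashes occur at exponent one: the case of fairly priced land markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Japanese land prices collapsed after the power-law exponent $\alpha$ of their ensemble distribution had stayed near unity for several years. We derive this threshold for $N$ fair (martingale) prices, without assuming independence, stationarity or Gibrat's law. Suppose that the ensemble follows a power law on a range of logarithmic length $\ell$, where variance rates are of order $v$. We prove that a fall of the mean by a fixed fraction is preceded by a time of order at least $\ell/v$ during which $|\alpha-1|=O(1/\ell)$. The only exception is a fall produced by market-wide risk, whose probability we bound sharply. Conversely, if the range holds a fixed share of the value, a much longer stay near unity forces a crash, whatever the correlations. A solvable market shows that these orders are optimal. It loses the fraction $D$ of its value when $\alpha-1\sim\log(1/D)/\log N$.
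\end{abstract}
\begin{keyword}
econophysics \sep Zipf's law \sep ensemble distribution \sep crashes \sep martingales
\end{keyword}
\end{frontmatter}

\section{Introduction}

Land in Japan multiplied in price more than sixfold in the decade to 1991, and then lost about 70 percent of its value in eleven years. Kaizoji and Kaizoji \cite{KK} followed some $10^4$ assessed prices through this episode and reported two findings. First, every yearly ensemble has a tail $P(S>x)\sim x^{-\alpha}$. Second, $\alpha$ fell to unity and stayed near it from 1987 to 1992, when the market turned. They proposed that $\alpha=1$ is the threshold for a crash, pointing to the divergence of the Pareto mean and to the Gini coefficient. Kaizoji \cite{K} found the same pattern in stock prices. Both papers leave the theory open.

Why should an exponent measured across plots say anything about the course of the mean in time? Earlier theory gives parts of an answer. Zipf's law, $\alpha=1$, is the steady state of proportional growth under a balance condition \cite{Gabaix,MSS}, and of Atlas models under a conservation and a completeness condition \cite{FF}. Stationary rational bubbles have exponents below one \cite{LS}, and wealth condenses when the exponent passes below one \cite{BM}. These results concern stationary laws. Closest to our question are two others. Sums of independent, identically distributed random exponentials cease to track their expectation when an effective exponent reaches one \cite{Derrida,BBM}. And the expected loss of a single strict local martingale can be read from the $1/x$ tail of its maximum, or from its local times \cite{ELY,MY}. Our starting point is a cross-sectional form of this last idea.

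We show that, for fair prices, the first finding of \cite{KK} implies the second, unless the fall is due to market-wide risk. We also prove a converse, and find the width and the duration of the plateau at $\alpha\approx1$. The bounds hold at finite $N$, for the one history that is observed, and volatilities may depend in any way on the past of the whole market. To our knowledge, no earlier result links the measured exponent to crashes in both directions or in this generality.

\section{Power-law for an ensemble of fair prices}

Write the price of plot $i$ as $S_i(t)=F(t)X_i(t)$, $0\le t\le T$. The positive factor $F$ contains interest and any trend shared by all plots. It does not affect the exponent. We assume that the discounted prices $X_1,\dots,X_N$ are \emph{fair}, that is, positive continuous local martingales:
\[
dX_i=X_i\,dM_i,\qquad d\langle M_i,M_j\rangle=C_{ij}\,dt,\qquad v_i=C_{ii}.
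\]
The covariances $C_{ij}$ are arbitrary adapted processes. The mean and the ensemble distribution are
\[
A_t=\frac1N\sum_iX_i(t),\qquad P_t(x)=\frac1N\sum_i\one\{X_i(t)>x\}.
\]
The initial prices are given, with $A_0=1$. Fix $0<D<1$ and let $\tau=\inf\{t:A_t\le1-D\}$. A \emph{crash} is the event $\tau\le T$.

We measure correlation by two constants $V$ and $\Lambda$ such that, for some adapted $s_t$ and all $y_i\ge0$,
\begin{equation}\label{C}
\sum_{i,j}C_{ij}y_iy_j\le s_t^2\Big(\sum_iy_i\Big)^2+\Lambda\sum_iv_iy_i^2,
\qquad \int_0^Ts_t^2\,dt\le V .
\end{equation}
Thus $V$ bounds the market-wide variance. If the correlation matrix has largest eigenvalue at most $\Lambda$, we may take $V=0$.

Fix a price range $0<x_0<x_1$, and put $\ell=\log(x_1/x_0)$ and $x_*=\sqrt{x_0x_1}$. The case of interest is $1\ll x_0\ll x_1\ll N/\Lambda$. Let
\[
\varepsilon=\frac1N\sum_i(X_i(0)-x_0)^+
\]
be the value that lies above $x_0$ at the start. It is small if the initial exponent exceeds one and $x_0$ is large.

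We use the following standard estimate.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $\varphi\ge0$, with $\varphi(w)/w^2$ bounded and integrable on $(0,\infty)$. Then}
\[
\Ex\int_0^Tv_i\,\varphi(X_i)\,dt\le2X_i(0)\int_0^\infty\varphi(w)w^{-2}\,dw .
\]

\noindent\emph{Proof.}
The function $g(u)=2\int_0^\infty\min(u,w)\varphi(w)w^{-2}dw$ is nonnegative, has a Lipschitz derivative, and satisfies $u^2g''=-2\varphi$ almost everywhere. By the It\^o--Tanaka formula \cite{RY}, $g(X_i(t))+\int_0^tv_i\varphi(X_i)$ is a nonnegative local martingale. Its expectation is therefore at most $g(X_i(0))$, which is at most the right side. $\square$

\medskip
The choice $\varphi=\frac x2\one\{w>x\}$ gives
\[
g_x(u)=u\quad(u\le x),\qquad g_x(u)=x+x\log(u/x)\quad(u>x).
\]
Note that $\min(u,x)\le g_x(u)\le u$. Define the \emph{capped mean} and the \emph{pooled distribution}
\[
m_t(x)=\frac1N\sum_ig_x(X_i(t)),\qquad
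Q_t(x)=\int_0^t\frac1N\sum_iv_i\one\{X_i>x\}\,du .
\]
The latter counts all observations up to time $t$, weighted by their variance rates. Put $K_t(x)=xQ_t(x)/2$. The same It\^o formula gives the balance law
\begin{equation}\label{bal}
m_t(x)+K_t(x)=m_0(x)+Z_t(x),\qquad
Z_t(x)=\frac1N\sum_i\int_0^t\min(X_i,x)\,dM_i .
\end{equation}
We may read $K_t(x)$ as the value carried upward through the level $x$. For any correlations,
\begin{equation}\label{basic}
\Ex K_T(x)\le1,\qquad m_t(x)\le A_t,\qquad m_0(x)\ge1-\varepsilon\quad(x\ge x_0).
\end{equation}

Our first result assumes no power law. It says that a crash produces one, with exponent unity.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $V=0$ and $\eta>0$. With probability at least $1-32\Lambda x_1/(N\eta^2)$,}
\begin{equation}\label{good}
|Z_t(x)|\le\eta\quad\text{for all }t\le T,\ x\le x_1 .
\end{equation}
\emph{If (\ref{good}) holds and a crash occurs, then}
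\begin{equation}\label{zipf}
\frac{2(D-\varepsilon-\eta)}{x}\le Q_\tau(x)\le\frac{2(1+\eta)}{x}
\quad\text{for all }x_0\le x\le x_1 .
\end{equation}
\emph{If also $D>\varepsilon+\eta$, the least-squares exponent of $Q_\tau$, fitted uniformly in $\log x$, is within $\frac3{2\ell}\log\frac{1+\eta}{D-\varepsilon-\eta}$ of unity.}

\medskip\noindent\emph{Proof.}
Let $Z'_t(u)=N^{-1}\sum_i\int_0^t\one\{X_i>u\}dM_i$. The stochastic Fubini theorem gives $Z_t(x)=\int_0^xZ'_t(u)\,du$. This holds for all $x$ at once, because the version of $Z$ defined by (\ref{bal}) is right-continuous in $x$. By Doob's inequality, (\ref{C}) and Lemma 1,
\[
\Ex\sup_tZ'_t(u)^2\le\frac{4\Lambda}{N^2}\sum_i\frac{2X_i(0)}u=\frac{8\Lambda}{Nu}.
\]
Minkowski's inequality then gives
\[
\Ex\sup_{t\le T,\;x\le x_1}Z_t(x)^2\le\Big(\int_0^{x_1}\sqrt{\frac{8\Lambda}{Nu}}\,du\Big)^2=\frac{32\Lambda x_1}N ,
\]
and (\ref{good}) follows from Markov's inequality. Since $0\le m_\tau(x)\le1-D$, equations (\ref{bal}) and (\ref{basic}) give (\ref{zipf}).

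Finally, $\log(xQ_\tau(x))$ stays within $\Delta/2$ of a constant, where $\Delta$ is the logarithm in the statement. Its regression slope on $\log x$ is thus at most $(\Delta/2)(\ell/4)/(\ell^2/12)=3\Delta/(2\ell)$ in absolute value. $\square$

\medskip
We turn to the exponent measured at each date. Let $c_t>0$ and $\alpha_t$ be any measurable fitted values, for instance those of ordinary least squares. Fix $\Gamma\ge1$, $r\ge0$ and $0<a\le b$. The market is \emph{regular} at time $t$ if
\begin{align}
&\Gamma^{-1}c_tx^{-\alpha_t}-\frac rN\le P_t(x)\le\Gamma c_tx^{-\alpha_t}+\frac rN
&&\text{for }x_0\le x\le x_1,\label{R1}\\
&a\le v_i\le b&&\text{whenever }X_i(t)>x_0 .\label{R2}
\end{align}
Condition (\ref{R1}) is a weak form of the first finding of \cite{KK}. The fit may be wrong by a factor $\Gamma$ and by $r$ plots, and nothing is assumed about the value of $\alpha_t$. Let $\mathcal R$ be the event that the market is regular at all times before $\min(\tau,T)$. We write
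\[
\rho=\max(1,bT)\frac{rx_1}N,\qquad
W_t=\int_{x_0}^{x_1}c_tx^{-\alpha_t}dx,\qquad
B(z)=\frac z{e^z-1},
\]
with $B(0)=1$. Here $\rho$ is a small error term and $W_t$ is the value held in the fitted range.

For $0<\delta\le1\le R$, the \emph{plateau} $\Pi(\delta,R)$ is the event that, before $\min(\tau,T)$,
\begin{equation}\label{plateau}
|\alpha_t-1|\le\frac2\ell\log\frac{12\Gamma^2bR}{a\delta}
\quad\text{for a total time of at least}\quad\frac{\delta\,\ell}{4\Gamma^2R\,b}.
\end{equation}
Lastly, for a standard Brownian motion $\beta$, let
\[
\Psi(V,h)=\Pr\Big(\min_{u\le V}(\beta_u-u/2)\le-h\Big).
\]
This is the chance that one lognormal asset of total variance $V$ falls by the factor $e^{-h}$. Our main result is the following.

\medskip\noindent\textbf{Theorem 2.}

\emph{(a) A crash requires a plateau. If $V=0$, $\varepsilon\le D/4$ and $\rho\le D/2$, then}
\[
\Pr\big(\mathcal R,\ \text{crash},\ \text{not }\Pi(D/2,2)\big)\le\frac{512\Lambda x_1}{ND^2}.
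\]

\emph{(b) Market-wide risk is the only exception. Let $V\ge0$, $\delta\in(0,1]$ and $\rho\le\delta$, and suppose that $h=\log\frac{1-\varepsilon}{1-D}-\frac\delta{1-D}>0$. Then}
\[
\Pr\big(\mathcal R,\ \text{crash},\ \text{not }\Pi(\delta,1/\delta)\big)
\le\Psi(V+\delta,h)+2\delta+\frac{4\Lambda x_1}{N\delta(1-D)^2}.
\]

\emph{(c) A long plateau forces a crash, whatever the correlations. Fix a real $k$ and $\theta>0$. Let $L$ be the total time before $\min(\tau,T)$ at which the market is regular, $\alpha_t\le1+k/\ell$ and $W_t\ge\theta A_t$. Then}
\[
\Ex L\le\frac{(2+\rho)\Gamma}{\theta(1-D)B(k)}\cdot\frac\ell a .
\]
\emph{Hence the chance of spending $n$ times this long in that state without a crash is at most $1/n$.}

\medskip
The idea is that the lost value must cross the middle of the range, while only a bounded amount can cross either end. A power law with $\alpha\ne1$ carries much more value through one of the ends than through the middle. The next lemma, which is deterministic, makes this precise.

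\medskip\noindent\textbf{Lemma 2.}
\emph{Let $\rho\le\delta\le1\le R$, and let (\ref{R1}) hold for all $t<\tau\le T$. Then $\Pi(\delta,R)$ holds if}
\begin{align*}
\text{(i)}\quad& b\int_0^\tau x_*P_t(x_*)\,dt\ge2\delta,\\
\text{(ii)}\quad& a\int_0^\tau\big[x_0P_t(x_0)+x_1P_t(x_1)\big]dt\le4R,\\
\text{(iii)}\quad& \int_{x_0}^{x_1}P_t(x)\,dx\le R\quad\text{for all }t<\tau .
\end{align*}

\noindent\emph{Proof.}
Put $z_t=(\alpha_t-1)\ell$ and $q_t=c_tx_*^{1-\alpha_t}$. At $x=x_*e^{u\ell}$, $|u|\le\frac12$, we have $c_tx^{1-\alpha_t}=q_te^{-z_tu}$. By Jensen's inequality, $W_t\ge\ell q_t$. Inserting (\ref{R1}) into (i), (ii) and (iii) gives, respectively,
\[
2\delta\le\Gamma b\int_0^\tau q_t\,dt+\rho,\qquad
4R\ge\frac{2a}\Gamma\int_0^\tau q_t\cosh\frac{z_t}2\,dt-2\rho,\qquad
R\ge\frac{\ell q_t}\Gamma-\rho .
\]
Therefore
\[
\int_0^\tau q_t\,dt\ge\frac\delta{\Gamma b},\qquad
\int_0^\tau q_t\cosh\frac{z_t}2\,dt\le\frac{3\Gamma R}a,\qquad
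q_t\le\frac{2\Gamma R}\ell .
\]
Outside the window in (\ref{plateau}), $\cosh(z_t/2)\ge6\Gamma^2bR/(a\delta)$. By the second inequality, such times contribute at most $\delta/(2\Gamma b)$ to $\int q_t\,dt$. By the first, the times inside the window contribute at least $\delta/(2\Gamma b)$. By the third, their total length is at least $\delta\ell/(4\Gamma^2Rb)$. $\square$

\medskip\noindent\emph{Proof of Theorem 2.}
Suppose that $\mathcal R$ holds and a crash occurs. By (\ref{R2}) and $\int_0^{x_1}P_t(x)dx\le m_t(x_1)$, conditions (i)--(iii) follow from
\begin{equation}\label{three}
K_\tau(x_*)\ge\delta,\qquad K_T(x_0)+K_T(x_1)\le2R,\qquad\sup_tm_t(x_1)\le R .
\end{equation}

(a) Take $\eta=D/4$ in Theorem 1. On the event (\ref{good}), $K_\tau(x_*)\ge D-\varepsilon-\eta\ge D/2$, and $m_t(x)+K_t(x)\le2$ for all $x\le x_1$. So (\ref{three}) holds with $\delta=D/2$ and $R=2$.

(b) Take $R=1/\delta$. The second condition in (\ref{three}) fails with probability at most $\delta$, by (\ref{basic}). So does the third, by the maximal inequality for the supermartingale $A$. It remains to bound $\Pr(\tau\le T,\ K_\tau(x_*)<\delta)$.

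We work at the level $x_*$ and omit it from the notation. Applying (\ref{C}) with $y_i=\min(X_i,x_*)/N$ gives
\[
d\langle Z\rangle_t\le s_t^2m_t^2\,dt+dI_t,\qquad
I_t=\frac\Lambda{N^2}\sum_i\int_0^tv_i\min(X_i,x_*)^2du .
\]
By Lemma 1, $\Ex I_T\le4\Lambda x_*/N$. The last term in (b) therefore bounds the probability that $I_T>\delta(1-D)^2$.

Let $\sigma$ be the first time at which $m_t=1-D$. Since $h>0$, we have $m_0>1-D$, and so $\sigma\le\tau$. With $U_t=\int_0^tdZ/m$, It\^o's formula gives
\[
U_\sigma-\tfrac12\langle U\rangle_\sigma=\log\frac{1-D}{m_0}+\int_0^\sigma\frac{dK}m .
\]
If $\tau\le T$, $K_\tau<\delta$ and $I_T\le\delta(1-D)^2$, then the right side is at most $-h$, and $\langle U\rangle_\sigma\le V+\delta$. By the Dambis--Dubins--Schwarz theorem \cite{RY}, $U_t=\beta_{\langle U\rangle_t}$ for a Brownian motion $\beta$. This event thus has probability at most $\Psi(V+\delta,h)$.

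(c) Direct integration gives
\begin{equation}\label{top}
c_tx_1^{1-\alpha_t}=W_t\,B\big((\alpha_t-1)\ell\big)/\ell .
\end{equation}
The function $B$ is positive and decreasing, and $A_t>1-D$ before $\tau$. Hence (\ref{R1}) and (\ref{R2}) imply
\[
2K_T(x_1)\ge\frac{a\theta(1-D)B(k)}{\Gamma\ell}\,L-\rho .
\]
Take expectations and use $\Ex K_T(x_1)\le1$, which does not rely on (\ref{C}). $\square$

\medskip
The bound in (b) is sharp. As $\varepsilon$, $\rho$ and $\Lambda x_1/N$ tend to zero, and then $\delta\to0$, it tends to $\Psi(V,\log\frac1{1-D})$. Now take $X_i(0)\propto i^{-1/2}$ and multiply every price by the same factor $\exp(s\beta_t-s^2t/2)$, with $s^2T=V>0$. This market is regular with $\alpha_t\equiv2$, $\Gamma=r=1$ and $a=b=s^2$ as long as its lowest price is below $x_0$, which has probability tending to one as $x_0\to\infty$. It has no plateau when $\ell$ is large, and it crashes with probability exactly $\Psi(V,\log\frac1{1-D})$. So an unconditional threshold at unity is false, and (b) gives the exact size of the exception.

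The exponent also fixes the speed at which the mean falls. Let $\bar v_t$ be the average of $v_i$ over the plots above $x_1$ (or $a$ if there are none), and let
\begin{equation}\label{H}
H_t=\frac12\int_0^t\bar v_u\,W_u\,\frac{\alpha_u-1}{e^{(\alpha_u-1)\ell}-1}\,du .
\end{equation}

\noindent\textbf{Theorem 3.}
\emph{Let $V=0$ and $x_1\le N$. If (\ref{good}) holds and the market is regular on $[0,t]$, then}
\[
\Gamma^{-1}H_t-\eta-\rho/2\le1-m_t(x_1)\le\Gamma H_t+\varepsilon+\eta+\rho/2 .
\]
\emph{Moreover,}
\[
\Ex\int_0^T\one\{\text{regular at }t\}\min\{1,A_t-m_t(x_1)\}\,dt\le\frac2a\Big(1+\log\frac N{x_1}\Big).
\]

\noindent\emph{Proof.}
We have $K_t(x_1)=\frac12\int_0^t\bar v_ux_1P_u(x_1)du$. The first claim follows from (\ref{R1}), (\ref{top}) and (\ref{bal}).

Next, $A_t-m_t(x_1)=\int_{x_1}^\infty(1-x_1/x)P_t(x)dx$. If some price exceeds $N$, then $NP_t(N)\ge1$. So the minimum is at most $\int_{x_1}^NP_t(x)dx+NP_t(N)$. By (\ref{basic}) and (\ref{R2}), the integral of $P_t(x)$ over regular times has expectation at most $2/(ax)$ for $x\ge x_0$. The second claim follows. $\square$

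\medskip
Thus, for an accurate fit with $1+\log(N/x_1)\ll\ell$, the mean is close to $1-H_t$ except during a time that is negligible compared with $\ell/a$. The loss rate is exponentially small in $(\alpha-1)\ell$, and equals $\bar vW/(2\ell)$ at $\alpha=1$.

Land is assessed once a year, so we check that the plateau does not depend on continuous paths. Let $X_i(t)$, $t=0,\dots,T$, be positive martingales whose returns $\xi_i=X_i(t+1)/X_i(t)-1$ satisfy $J^{-1}\le1+\xi_i\le J$. Let $C_{ij}$ be the conditional covariances of the returns, and assume (\ref{C}) with $V=0$. Replace (\ref{R2}) by $v_i\ge a_0$ above $x_0$, where $0<a_0\le(J-1)^2$. Put $a=a_0/J^3$ and $b=J^3(J-1)^2$, and read time integrals as sums.

\medskip\noindent\textbf{Proposition 1.}
\emph{If $\varepsilon\le D/4$, $\rho\le D/2$ and $R\ge1$, then}
\[
\Pr\big(\mathcal R,\ \text{crash},\ \text{not }\Pi(D/2,R)\big)\le\frac2R+\frac{64J^3\Lambda x_1}{ND^2}.
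\]

\noindent\emph{Proof.}
Let $Z_t(x)=N^{-1}\sum_i\sum_{u<t}\min(X_i,x)\xi_i$, and define $K_t(x)$ by (\ref{bal}). Then $\Ex K_T(x)\le1$. By Taylor's formula, one step of plot $i$ adds to $NK(x)$ an amount between
\[
\tfrac12xJ^{-2}\xi_i^2\one\{X_i>Jx\}\quad\text{and}\quad\tfrac12xJ^2\xi_i^2\one\{X_i>x/J\}.
\]
The lower bound, at $x=x_j/J$, gives $\Ex[x_jQ_T(x_j)]\le2J^3$ for $j=0,1$. So (ii) fails on $\mathcal R$ with probability at most $1/R$. Condition (iii) fails with probability at most $1/R$, by the maximal inequality for $A$.

By the upper bound, (i) holds with $\delta=D/2$ if $K_\tau(Jx_*)\ge D/2$, and hence if $|Z_\tau(Jx_*)|\le D/4$. For $\varphi(w)=\min(w,x)^2$, the ratio $\varphi(w)/w^2$ changes by at most a factor $J^2$ within one step. Taylor's formula therefore gives Lemma 1 for this $\varphi$ with an extra factor $J^2$. Thus $\Ex Z_T(Jx_*)^2\le4J^3\Lambda x_*/N$. Doob's inequality and Lemma 2, whose proof is unchanged for sums, complete the proof. $\square$

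\medskip
Risk premia can also be allowed. Suppose that prices are fair under $\Pr$, and that the true law has a density of $L^2(\Pr)$ norm $\kappa$. By the Cauchy--Schwarz inequality, each failure probability $p$ above becomes at most $\kappa\sqrt p$.

\section{Power-law and inequality in a solvable market}

We now construct a fair market in which $\alpha$ decreases to unity by itself. Fix $\alpha_0>1$. Let $O_i,O_i'$ be independent Ornstein--Uhlenbeck processes, $dO=-\frac12O\,dt+d\beta$, started from the centred normal law of variance $1/\alpha_0$. Put
\[
Y_i=\frac{O_i^2+O_i'^2}2,\qquad
f_t=\Big(1-\frac1{\alpha_0}\Big)e^{-t},\qquad
\alpha_t=\frac1{1-f_t},\qquad
X_i=f_te^{Y_i}.
\]
Here $Y_i$ is the classical square-root diffusion \cite{CIR}. That exponentials of such processes have time-dependent tail exponents is known from the theory of moment explosions \cite{AP}. Let $G_t=\sum_{i,j}|X_i-X_j|/(2N^2A_t)$ be the Gini coefficient.

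\medskip\noindent\textbf{Theorem 4.}
\emph{The $X_i$ are independent martingales of mean one, and $\Pr(X_i(t)>x)=(f_t/x)^{\alpha_t}$ for $x\ge f_t$. As $N\to\infty$, the following hold in probability.}

\emph{(a) Fix $\zeta>0$, and define $t(\zeta)$ by $f_{t(\zeta)}\log N=\zeta$. Then}
\[
A_{t(\zeta)}\to1-e^{-\zeta},\qquad(1-G_{t(\zeta)})\log N\to\frac{2\zeta}{1-e^{-\zeta}} .
\]

\emph{(b) At the crash, $(\alpha_\tau-1)\log N\to\log(1/D)$.}

\emph{(c) Fix any $\Gamma>1$, and take}
\[
T=2\log\log N,\quad x_0=\sqrt N,\quad x_1=\frac N{\log^4N},\quad r=\log^2N,\quad b=8a=4\log N .
\]
\emph{Then $\varepsilon\to0$, $\rho\to0$, and the market is regular throughout $[0,T]$ with probability tending to one.}

\medskip\noindent\emph{Proof.}
The variance of $O_i(t)$ is $1-f_t$, so $Y_i(t)$ is exponential with mean $1/\alpha_t$. This gives the Pareto law, whose mean is $f_t\alpha_t/(\alpha_t-1)=1$. By It\^o's formula, $dY_i=(1-Y_i)dt+dM_i$ with $d\langle M_i\rangle=2Y_i\,dt$. Hence $dX_i=X_i\,dM_i$ and $v_i=2Y_i$, and (\ref{C}) holds with $V=0$ and $\Lambda=1$.

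To apply Section 2, we condition on the initial prices and divide all prices by $A_0$. Since $A_0\to1$, this affects none of the limits.

(a) Write $f$ and $\alpha$ for the values at $t(\zeta)$. Let $y\le N$ satisfy $\log y\sim\log N$. The truncated mean $N^{-1}\sum_iX_i\one\{X_i\le y\}$ has expectation
\[
1-(f/y)^{\alpha-1}\to1-e^{-\zeta}.
\]
Since $\Pr(X_i>x)\le f/x$, its variance is at most $2fy/N\to0$. Some price exceeds $N$ with probability at most $f\to0$. The choice $y=N$ proves the first limit.

For the second, use
\[
(1-G_t)A_t=\frac1{N^2}\sum_{i,j}\min(X_i,X_j)=f\int_0^\infty P_t(fu)^2du .
\]
For each $u$, $P_t(fu)\to\min(1,1/u)$ in $L^2$. The part of the integral beyond $u_0\ge1$ has expectation at most $1/u_0+1/(N(\alpha-1))$. So the integral tends to $\int_0^\infty\min(1,1/u)^2du=2$.

(b) Take $T$ and $x_1$ as in (c), and note that $t(\zeta)\le T$ for large $N$. If $\zeta<\log(1/D)$, part (a) gives $\tau\le t(\zeta)$ with probability tending to one. Now let $\zeta>\log(1/D)$. Since $K$ increases, on the event (\ref{good}) we have
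\[
A_t\ge m_t(x_1)\ge m_{t(\zeta)}(x_1)-2\eta\qquad\text{for all }t\le t(\zeta).
\]
The capped mean is at least the mean truncated at $x_1$, which tends to $1-e^{-\zeta}>1-D$. For small $\eta$, Theorem 1 thus gives $\tau>t(\zeta)$ with probability tending to one. So $f_\tau\log N\to\log(1/D)$, and $\alpha_\tau-1\sim f_\tau$.

(c) The claims on $\varepsilon$ and $\rho$ are immediate. By the maximal inequality, no price ever exceeds $N^{3/2}$, except with probability $N^{-1/2}$. Below that level, $v_i=2\log(X_i/f_t)\le b$ for large $N$. Also $v_i\ge a$ whenever $X_i\ge N^{1/4}$. This proves (\ref{R2}).

For (\ref{R1}), place a grid of mesh $1/N$ on $(t,\log x)\in[0,T]\times[0,2\log N]$. The count $NP_t(x)$ is binomial with mean $\mu=N(f_t/x)^{\alpha_t}$. For fixed $\gamma>0$, Bernstein's inequality bounds the chance that it differs from $\mu$ by more than $\gamma\mu+r$ by $2e^{-c(\gamma)r}$, where $c(\gamma)>0$.

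Until a price reaches $N^{3/2}$, each $\log X_i$ has drift and variance rate bounded by $b$. By the exponential martingale inequality, it moves by more than $N^{-1/4}$ within a given time step with probability at most $2\exp(-\sqrt N/(8b))$.

There are $O(N^3)$ events of these two kinds, so with probability tending to one none occurs. Then, for $t\le T$ and $e\le x\le N$, $P_t(x)$ lies between its values at two grid points at distance $O(N^{-1/4})$. At those points $\mu$ differs only by a factor $1+o(1)$. Taking $\gamma$ small proves (\ref{R1}). $\square$

\medskip
This market meets the hypotheses of Theorem 2, and it shows that the orders there are optimal. Here $\ell\sim\frac12\log N$. By (b), $\alpha_t-1$ stays above $(1+o(1))\log(1/D)/(2\ell)$ until the crash. So the window cannot be narrower than order $1/\ell$, and its logarithmic dependence on $D$ is needed. For fixed $k>\frac12\log(1/D)$, the time spent in $\alpha_t\le1+k/\ell$ before the crash tends to the constant $\log(2k/\log(1/D))$. This is of the same order as $\ell/a$ and $\ell/b$.

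The market also has a boom. Let all plots earn the expected return $\lambda\in(0,1)$, so that $F=e^{\lambda t}$. By (a), the mean of the observed prices $S_i$ at time $t(\zeta)$ is asymptotic to
\[
(f_0\log N)^\lambda\,\zeta^{-\lambda}(1-e^{-\zeta}).
\]
As time passes and $\zeta$ decreases, this grows at the rate $\lambda$, peaks where $B(\zeta)=\lambda$, and eventually decays at the rate $1-\lambda$. No parameter changes at the peak.

From the viewpoint of inequality, the formula $G=1/(2\alpha-1)$ used in \cite{KK} gives $G=1$ at the threshold, whereas the value reported there for 1988 is $0.77$. Theorem 4(a) shows that for a finite ensemble near the threshold, $1-G$ stays at or above $2/\log N$ to leading order. For $N=10^4$, $1-2/\log N\approx0.78$. This comparison is suggestive, but it is not a statistical test.

\section{Concluding remarks}

Apart from market-wide shocks, the mean of many fair prices can fall only if value is carried up to a few plots whose fluctuations no longer average out. The same value must cross every intermediate price level, and only the exponent $\alpha=1$ allows this. We have proved that a plateau of width $1/\ell$ and duration $\ell/v$ is necessary for such a crash, and that a much longer one is sufficient when the tail holds a fixed share of the value.

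We have not analysed the Japanese data, and we do not claim that the fall after 1991 was of this kind. Theorem 3 offers a test. While $\alpha\ge1$, the loss rate in (\ref{H}) is at most $bW_t/(2\ell)$, which is slow if individual plots have modest volatility. A faster sustained fall must be attributed to a common factor or to a failure of fair pricing. The rise of $\alpha$ after 1992 is also outside our results.

\begin{thebibliography}{99}
\bibitem{KK} T. Kaizoji, M. Kaizoji, Physica A 344 (2004) 138; arXiv:cond-mat/0312404.
\bibitem{K} T. Kaizoji, Power laws and market crashes, arXiv:physics/0603138 (2006).
\bibitem{Gabaix} X. Gabaix, Zipf's law for cities: an explanation, Quart. J. Econ. 114 (1999) 739.
\bibitem{MSS} Y. Malevergne, A. Saichev, D. Sornette, Zipf's law and maximum sustainable growth, J. Econ. Dyn. Control 37 (2013) 1195; arXiv:1012.0199.
\bibitem{FF} R. T. Fernholz, R. Fernholz, Zipf's law for Atlas models, J. Appl. Probab. 57 (2020) 1276; arXiv:1707.04285.
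\bibitem{LS} T. Lux, D. Sornette, On rational bubbles and fat tails, J. Money Credit Bank. 34 (2002) 589.
\bibitem{BM} J.-P. Bouchaud, M. M\'ezard, Wealth condensation in a simple model of economy, Physica A 282 (2000) 536.
\bibitem{Derrida} B. Derrida, Random-energy model: an exactly solvable model of disordered systems, Phys. Rev. B 24 (1981) 2613.
\bibitem{BBM} G. Ben Arous, L. V. Bogachev, S. A. Molchanov, Limit theorems for sums of random exponentials, Probab. Theory Relat. Fields 132 (2005) 579.
\bibitem{ELY} K. D. Elworthy, X.-M. Li, M. Yor, On the tails of the supremum and the quadratic variation of strictly local martingales, S\'eminaire de Probabilit\'es 31 (1997) 113.
\bibitem{MY} D. B. Madan, M. Yor, It\^o's integrated formula for strict local martingales, S\'eminaire de Probabilit\'es 39 (2006) 157.
\bibitem{RY} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999, Chapters IV--VI.
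\bibitem{CIR} J. C. Cox, J. E. Ingersoll, S. A. Ross, A theory of the term structure of interest rates, Econometrica 53 (1985) 385.
\bibitem{AP} L. Andersen, V. Piterbarg, Moment explosions in stochastic volatility models, Finance Stoch. 11 (2007) 29.
\end{thebibliography}

\end{document}
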